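\documentclass[11pt,reqno]{article}
\usepackage[a4paper,hmargin=2.3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Ex}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Quasianalyticity of Carleman classes with a degenerating weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the smooth functions on $[0,1]$ whose $n$-th derivative is bounded by $AB^nM_n/w(x)^n$, where the weight $w$ may tend to zero at the origin. The case $w(x)=x^a$ arises from power substitutions and was studied by Buhovsky, Kiro and Sodin. We give a necessary and sufficient condition for quasianalyticity for every quasi-concave weight, provided that $(M_n/n!)^{1/n}$ is almost increasing. For regular sequences it becomes an explicit integral test. We also show that the Denjoy--Carleman condition is the correct criterion for all positive sequences $M$ if and only if $w$ is bounded below by a multiple of $x^a$ for some $a<1$. The results carry over to several variables.
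\end{abstract}

\section{Introduction}
This paper concerns uniqueness for smooth functions whose derivatives obey Carleman-type bounds that deteriorate near a point. Such bounds appear when one solves $g(x^k)=f(x)$ with $f$ in a Carleman class, which is one of the basic steps in solving quasianalytic equations \cite{BBB}. A smooth solution $g$ is in general less regular than $f$; see \cite{BBB,BKS}, and \cite{BBK} for the corresponding loss under blowing down. One therefore looks for a description of $g$ that is still strong enough to determine it from its Taylor series.

\begin{definition}
For a positive sequence $M=(M_n)_{n\ge0}$, the \emph{Carleman class} $C^M$ is the set of $f\in C^\infty[0,1]$ for which there are $A,B>0$ with $|f^{(n)}|\le AB^nM_n$ on $[0,1]$ for all $n\geq0$. A function is \emph{flat} at a point if it vanishes there with all its derivatives. A class of smooth functions is \emph{quasianalytic} if none of its non-zero elements is flat at any point.
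\end{definition}

We use the Denjoy--Carleman theorem in the following form \cite[Theorems 1.3.5 and 1.3.8]{Hor}. The class $C^M$ is quasianalytic if and only if
\begin{equation}\label{eq:dc}
\sum_{n\ge1}\Big(\inf_{j\ge n}M_j^{1/j}\Big)^{-1}=\infty ,
\end{equation}
where $1/0=\infty$. If \eqref{eq:dc} fails, then $C^M$ contains a non-zero function with compact support in $(0,1)$.

The starting point of this work is the paper of Buhovsky, Kiro and Sodin \cite{BKS}. They introduced the class $C^M_a$ of smooth functions with $|g^{(n)}(x)|\le AB^nM_n|x|^{-an}$, and showed that $g\in C^M_{1-1/k}$ whenever $g$ is smooth and $g(x^k)\in C^M$. Their uniqueness theorem \cite[Theorem 2]{BKS} states that, if $0\le a<1$ and either $M$ is log-convex or $M_n/n!$ is non-decreasing, then $C^M_a$ is quasianalytic exactly when \eqref{eq:dc} holds. They also observed that $e^{-1/x}$ rules out such a theorem for $a=1$, even if $M_n=n!$. More recently, Kiro \cite{Kiro} studied quasianalyticity of a different family of non-homogeneous classes, in which a uniform Carleman bound is imposed together with a bound on $x^ng^{(n)}(x)$, both given by regular sequences.

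We replace $x^a$ by a general weight, and determine where uniqueness breaks down between the exponents $a<1$ and $a=1$. The answer depends jointly on the weight and on $M$. For instance, if $M_n=n!\log^n(n+e)$, the transition occurs at $x\log\frac1x$. We also remove the regularity assumptions from the theorem of \cite{BKS}, and show that power weights mark the exact limit of its validity. We know of no earlier necessary and sufficient condition that covers the weights in this intermediate range.

\medskip
The proof in \cite{BKS} reduces the problem to the Denjoy--Carleman theorem by a change of variable. We keep that reduction for power weights. For general weights we follow the size of a flat function towards the origin by means of local polynomial approximation, and we construct extremal functions as products of rational functions. The use of polynomial approximation in quasianalyticity goes back to Bernstein \cite{Bern}, and the step-by-step propagation of smallness to Bang \cite{Bang}; see also \cite{NSV}. Our distinction between short and long steps was suggested by the theory of asymptotically holomorphic functions (see, e.g., \cite{Bor}), although no result of that theory is used.

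\section{Results}
\begin{definition}\label{def:w}
A \emph{weight} is a quasi-concave function $w:(0,1]\to(0,\infty)$, that is, a non-decreasing function for which
\[\rho(x)=w(x)/x\]
is non-increasing. The class $C^M_w$ is the set of $g\in C^\infty[0,1]$ for which there are $A,B>0$ with
\[|g^{(n)}(x)|\le AB^n\frac{M_n}{w(x)^n},\qquad 0<x\le1,\ n\ge0 .\]
\end{definition}
Every weight satisfies
\begin{equation}\label{eq:qc}
w(y)\le w(x)\max\{1,y/x\},\qquad w(1)\le\rho(y)\le\rho(x)\max\{1,x/y\}.
\end{equation}
The class $C^M_w$ contains $C^M$, and on each interval $[\delta,1]$ its elements satisfy ordinary Carleman bounds. By the Denjoy--Carleman theorem, $C^M_w$ is therefore quasianalytic if and only if it contains no non-zero function flat at the origin. Other intervals containing the origin reduce to $[0,1]$ by reflection and dilation.

Put
\[\ell_n=(M_n/n!)^{1/n},\qquad L(u)=\inf_{n\ge1}e^{u/n}\ell_n\quad(u\ge1).\]
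The sequence $\ell$ is \emph{almost increasing} if there is $H\ge1$ with $\ell_n\le H\ell_{n'}$ whenever $n\le n'$. This condition is familiar from the study of inverse-closed Carleman classes \cite{Rudin}, and it holds if $M_n/n!$ is log-convex. It implies that the non-decreasing function $L$ is positive.

\begin{definition}\label{def:chain}
A \emph{chain} for $(M,w)$ is an infinite sequence of pairs $(x_k,u_k)\in(0,1]\times[1,\infty)$, $k\ge0$, such that for some $c>0$ and all $k$,
\begin{equation}\label{eq:chain}
\theta_k:=\frac{c\,\rho(x_k)}{L(u_k)}\le1,\qquad 2\le\frac{u_{k+1}}{u_k}\le\frac1{\theta_k}\log\frac{x_k}{x_{k+1}}.
\end{equation}
\end{definition}
One may think of $e^{-u_k}$ as the size of a flat function near $x_k$. Since $c$ can be decreased, the existence of a chain is unaffected if $w$ or $L$ is changed by a factor bounded above and below. Our main result is the following criterion.

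\begin{theorem}\label{thm:1}
Let $\ell$ be almost increasing and let $w$ be any weight. Then $C^M_w$ is quasianalytic if and only if there is no chain for $(M,w)$.
\end{theorem}

For sequences of regular growth the chains can be eliminated. Write $\ell(u)=\ell_{\lceil u\rceil}$ for $u>0$, and consider the condition
\begin{equation}\label{eq:reg}
\ell_n\ \text{is non-decreasing},\qquad \sup_n\ell_{n^2}/\ell_n<\infty .
\end{equation}
It holds for the analytic class and for the Denjoy classes, in which $\ell_n$ is a product of iterated logarithms.

\begin{theorem}\label{thm:2}
Assume \eqref{eq:reg} and let $w$ be any weight. Then $C^M_w$ is quasianalytic if and only if both of the following conditions hold:
\begin{enumerate}[\rm(i)]
\item $\displaystyle\lim_{x\to0}\frac{w(x)}{x\,\ell(\log\frac1x)}=\infty$;
\item for every $\varepsilon>0$,
\[\sup_{0<x\le1}\ \Big(1+\int_x^1\frac{dy}{w(y)}\Big)^{-1}\sum_{n:\ \ell_n\le\varepsilon w(x)/x}\frac1{n\ell_n}=\infty .\]
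\end{enumerate}
\end{theorem}
For $w(x)=x^a$ with $0\le a<1$, condition (i) is automatic and (ii) is equivalent to \eqref{eq:dc}. Theorem~\ref{thm:2} also identifies the critical weight for a given $M$.

\begin{cor}\label{cor}
Assume \eqref{eq:dc} and \eqref{eq:reg}. If the ratio $w(x)/\big(x\,\ell(1/x)\big)$ tends to infinity as $x\to0$, then $C^M_w$ is quasianalytic. If this ratio is bounded, then $C^M_w$ is not quasianalytic.
\end{cor}

The next theorem imposes no regularity on $M$.

\begin{theorem}\label{thm:3}
For a weight $w$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $w(x)\ge cx^a$ on $(0,1]$ for some $c>0$ and $0\le a<1$;
\item $C^M_w$ is quasianalytic for every positive sequence $M$ satisfying \eqref{eq:dc};
\item $C^M_w$ is quasianalytic for every $M$ satisfying \eqref{eq:dc} such that $M_n/n!$ is log-convex.
\end{enumerate}
In particular, for $0\le a<1$ and an arbitrary positive sequence $M$, the class $C^M_a$ is quasianalytic if and only if \eqref{eq:dc} holds.
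\end{theorem}

The only case that Theorems~\ref{thm:1} and~\ref{thm:3} leave open is that in which \eqref{eq:dc} holds, $\ell$ is not almost increasing, and (a) fails. Functions of several variables are treated in Section~\ref{s:multi}. We end this section with two examples.

\begin{Ex}
Let $M_n=n!\log^{\beta n}(n+e)$ with $0\le\beta\le1$, and let $w(x)=x(\gamma+\log\frac1x)^\gamma$ with $\gamma>0$. By Corollary~\ref{cor}, $C^M_w$ is quasianalytic if and only if $\gamma>\beta$. For $\beta<\gamma\le1$ we have $\int_0^1dx/w(x)=\infty$. Thus uniqueness can hold even when the change of variable $ds=dx/w(x)$ sends the origin to infinity.
\end{Ex}

\begin{Ex}
For $M_n=n!\log^n(n+e)$, Theorem~\ref{thm:2} says that $C^M_w$ is quasianalytic if and only if
\[\lim_{x\to0}\frac{\rho(x)}{\log\log\frac1x}=\infty\qquad\text{and}\qquad\limsup_{x\to0}\frac{\log\rho(x)}{1+\int_x^1dy/w(y)}=\infty .\]
Neither condition implies the other. The weight $x(1+\log\frac1x)$ satisfies only the first. Now let $w$ be alternately constant and proportional to $x$ on intervals accumulating at $0$. An interval of the first kind adds at most $1/w(1)$ to the integral and can make $\rho$ as large as we wish. On an interval of the second kind $\rho$ is constant. If the intervals are successively chosen long enough on the logarithmic scale, only the second condition holds.
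\end{Ex}

\section{Theorem \ref{thm:1}}
We use a form of Bernstein's inequality \cite{Bern}: if $P$ is a polynomial of degree at most $n$, then
\begin{equation}\label{eq:bern}
|P(z)|\le\Big(1+\frac{2|z-z_0|}{r}\Big)^n\max_{[z_0-r,\,z_0+r]}|P|,\qquad z\in\mathbb C,\ z_0\in\mathbb R,\ r>0.
\end{equation}

\subsection{From a flat function to a chain}
Let $g\in C^M_w$ be non-zero and flat at the origin. After dividing $g$ by $A$ and $w$ by $B$, we have
\[|g^{(n)}(x)|\le n!\,\big(\ell_n/w(x)\big)^n,\qquad n\ge1 .\]
Set $\kappa=e^{-108}/H$ and $c=\kappa/15$, so that $2e^2c\le\kappa$.

\begin{lemma}\label{lem:approx}
Let $u\ge100$ and $0<y<y'\le1$, with $y'-y\le\kappa w(y)/L(u)$. Then there is a polynomial $P$ of degree at most $u/54$ such that $|g-P|\le e^{-u}$ on $[y,y']$.
\end{lemma}
\begin{proof}
Let $n_0=\lfloor u/54\rfloor\ge u/108$, and let $L_0$ be the minimum of $e^{u/n}\ell_n$ over $1\le n\le n_0$. For $n>n_0$,
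\[e^{u/n}\ell_n\ge\ell_{n_0}/H\ge\kappa e^{u/n_0}\ell_{n_0}\ge\kappa L_0 .\]
Hence $L(u)\ge\kappa L_0$. Take $n\le n_0$ at which $L_0$ is attained, and let $P$ be the Taylor polynomial of $g$ at $y$ of degree $n-1$. On $[y,y']$,
\[|g-P|\le\Big(\frac{\ell_n(y'-y)}{w(y)}\Big)^n\le\Big(\frac{\ell_n}{L_0}\Big)^n=e^{-u}.\qedhere\]
\end{proof}

Call a pair $(x,u)$, with $0<x\le1$ and $u\ge100$, \emph{visible} if $\max_{[0,x]}|g|\ge e^{-u/2}$, and \emph{admissible} if
\[\theta(x,u):=c\rho(x)/L(u)\le1 .\]
The next two lemmas provide a short step and a long step towards the origin.

\begin{lemma}\label{lem:short}
If $(x,u)$ is visible and admissible, and $\theta=\theta(x,u)$, then $(xe^{-\theta},2u)$ is visible.
\end{lemma}
\begin{proof}
Suppose instead that $|g|<e^{-u}$ on $[0,xe^{-\theta}]$. Put $y=xe^{-2\theta}$. By \eqref{eq:qc},
\[x-y\le2\theta x=\frac{2cw(x)}{L(u)}\le\frac{\kappa w(y)}{L(u)} .\]
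Let $P$ be the polynomial given by Lemma~\ref{lem:approx} on $[y,x]$. Then $|P|\le2e^{-u}$ on $[y,xe^{-\theta}]$. The adjacent interval $[xe^{-\theta},x]$ is at most $e$ times as long, and $3+4e<e^3$. So \eqref{eq:bern} gives $|P|\le2e^{-u+u/18}$ on it. Consequently $|g|\le3e^{-17u/18}<e^{-u/2}$ on all of $[0,x]$, contrary to the visibility of $(x,u)$.
\end{proof}

\begin{lemma}\label{lem:long}
If $(x,u)$ is visible, then there is a visible and admissible pair $(x',u')$ with
\[x'\le x,\qquad 2u\le u'\le2u\Big(1+\log\frac x{x'}\Big).\]
\end{lemma}
\begin{proof}
Put $v=2u$ and choose $y_0\in(0,x]$ with $|g(y_0)|\ge e^{-v/4}$. Let
\[y_j=y_0e^{-j},\qquad v_j=(j+1)v .\]
The pair $(y_0,v_0)$ is visible. Since $g$ is flat at $0$, the pair $(y_j,v_j)$ is not visible for large $j$. Let $J\ge1$ be the first index for which it is not. It suffices to show that $(y_j,v_j)$ is admissible for some $j<J$.

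Suppose that this is false. Then for $0\le j<J$,
\[y_j<\frac{cw(y_j)}{L(v_j)}\le\frac{\kappa w(y_{j+2})}{L(v_j)} .\]
Lemma~\ref{lem:approx} gives polynomials $P_j$ of degree at most $v_j/54$ with $|g-P_j|\le e^{-v_j}$ on $[y_{j+2},y_j]$. Put $P_J=0$, so that $|g-P_J|\le e^{-v_J/2}$ on $[0,y_J]$.

For $j<J$, the polynomial $Q_j=P_j-P_{j+1}$ has degree at most $v_j/27$, and $|Q_j|\le2e^{-v_j/2}$ on $[y_{j+2},y_{j+1}]$. For this interval and $|z|=y_j$, the base of the power in \eqref{eq:bern} is less than $23<e^4$. Thus
\[\max_{|z|=y_j}|Q_j(z)|\le2e^{-v_j/2+4v_j/27}.\]
Let $b_{ij}$ be the coefficient of $z^i$ in $Q_j$. If $i\le v/54$, then $ij\le v_j/54$, and Cauchy's estimate yields
\[|b_{ij}|\,y_0^i\le2e^{ij-v_j/2+4v_j/27}\le2e^{-v_j/3}.\]
Now $P_0=\sum_{j<J}Q_j$ has degree at most $v/54$, so only these coefficients contribute to it. Since $v\ge200$,
\[|g(y_0)|\le e^{-v}+|P_0(y_0)|\le e^{-v}+2\Big(\frac v{54}+1\Big)\sum_{j\ge0}e^{-(j+1)v/3}\le2ve^{-v/3}<e^{-v/4}.\]
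This contradicts the choice of $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}, first half]
Suppose that $C^M_w$ is not quasianalytic, and take $g$ as above. The pair $(1,u)$ is visible for large $u$, so Lemma~\ref{lem:long} provides a visible and admissible pair $(x_0,u_0)$. Given a visible and admissible pair $(x_k,u_k)$, put $\theta_k=\theta(x_k,u_k)$. Apply Lemma~\ref{lem:short}, and then apply Lemma~\ref{lem:long} to $(x_ke^{-\theta_k},2u_k)$. We obtain a visible and admissible pair $(x_{k+1},u_{k+1})$ with $\Delta_k:=\log(x_k/x_{k+1})\ge\theta_k$ and
\[4\le\frac{u_{k+1}}{u_k}\le4(1+\Delta_k-\theta_k)\le\frac{4\Delta_k}{\theta_k}.\]
These pairs form a chain with the constant $c/4$.
\end{proof}

\subsection{From a chain to a flat function}
Our building block is a tail of the binomial distribution, regarded as a rational function:
\[R_q(\zeta)=(1+\zeta)^{1-2q}\sum_{j=q}^{2q-1}\binom{2q-1}{j}\zeta^j,\qquad q\in\mathbb N .\]
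By the binomial theorem, $0\le R_q\le1$ on $[0,\infty)$, and
\begin{equation}\label{eq:R}
R_q(\zeta)+R_q(1/\zeta)=1,\qquad |R_q(\zeta)|\le(16|\zeta|)^q\quad\text{if }|\zeta|\le1\text{ and }|1+\zeta|\ge\tfrac12 .
\end{equation}

Fix a chain, and write $\Delta_k=\log(x_k/x_{k+1})$. By \eqref{eq:chain}, $\Delta_k\ge2\theta_k$. By \eqref{eq:qc} and the monotonicity of $L$, we have $\theta_{k+1}\le\min\{1,\theta_ke^{\Delta_k}\}$. Treating the cases $\Delta_k\le1$ and $\Delta_k>1$ separately, we get $\theta_{k+1}\le2\Delta_k$. Put $p_k=\lceil24/\theta_k\rceil$ and $q_k=\lceil u_k\rceil$. Then
\begin{equation}\label{eq:p}
24\le p_k\le25/\theta_k,\qquad p_k\Delta_k\ge24u_{k+1}/u_k\ge48,\qquad p_{k+1}\Delta_k\ge12 .
\end{equation}
Define
\[\phi_k(z)=R_{q_k}\big((z/x_k)^{p_k}\big),\qquad g_N=\prod_{k=0}^N\phi_k .\]
All poles of $\phi_k$ lie in the domain
\[D_k=\Big\{z:\ \Big|\log\frac{|z|}{x_k}\Big|<\frac1{p_k},\quad\frac{\pi}{2p_k}<\arg z<2\pi-\frac\pi{2p_k}\Big\}.\]
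By \eqref{eq:p}, the closures of these domains are pairwise disjoint.

\begin{lemma}\label{lem:contour}
There is $A>0$ such that $|g_N|\le Ae^{-3u_k}$ on $\partial D_k$ for all $0\le k\le N$. Moreover, $g_N(x_0)\ge1/4$.
\end{lemma}
\begin{proof}
Let $|\log(|z|/x_k)|\le1/p_k$, and put $\zeta_i=(z/x_i)^{p_i}$. If $i<k$, then \eqref{eq:p} gives $\log(x_i/|z|)\ge\Delta_i/2$. Hence $|\zeta_i|\le e^{-12u_{i+1}/u_i}$, and by \eqref{eq:R},
\[|\phi_i(z)|\le\big(e^{3-12u_{i+1}/u_i}\big)^{q_i}\le e^{-10u_{i+1}} .\]
If $i>k$, then $\log(|z|/x_i)\ge\Delta_{i-1}/2$. Hence $|\zeta_i|\ge e^6$, and since $q_i\ge2^i$,
\begin{equation}\label{eq:tail}
|1-\phi_i(z)|\le(16e^{-6})^{q_i}\le2^{-i-1}.
\end{equation}
If in addition $z\in\partial D_k$, then either $|\zeta_k|=e^{\pm1}$ or $\zeta_k$ is purely imaginary. So the estimate in \eqref{eq:R} applies to $\zeta_k$ or to $1/\zeta_k$, and $|\phi_k(z)|\le1+16^{q_k}\le e^{6u_k}$.

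Multiplying these bounds, we obtain $|g_N|\le e^{1+6u_k-10u_k}\le e^{-3u_k}$ on $\partial D_k$ for $k\ge1$, and $|g_N|\le e^{1+6u_0}$ on $\partial D_0$. The last assertion follows from $\phi_0(x_0)=1/2$ and from \eqref{eq:tail} with $k=0$ and $z=x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}, second half]
Let $n\ge1$ and $0<x\le1$. The rational function $g_N$ is bounded at infinity, so
\[\frac{g_N^{(n)}(x)}{n!}=-\sum_{k=0}^N\frac1{2\pi i}\int_{\partial D_k}\frac{g_N(z)\,dz}{(z-x)^{n+1}} .\]
The length of $\partial D_k$ is at most $6\pi x_k$. For $z\in\partial D_k$,
\[|z-x|\ge\max\{|z|,x\}\sin\frac\pi{2p_k}\ge\frac{\max\{x_k,x\}}{2p_k} .\]
Lemma~\ref{lem:contour} therefore gives
\[\frac{|g_N^{(n)}(x)|}{n!}\le6A\sum_{k=0}^Np_ke^{-3u_k}\Big(\frac{2p_k}{\max\{x_k,x\}}\Big)^n .\]
By \eqref{eq:p}, \eqref{eq:qc} and the definition of $L$,
\[\frac{2p_k}{\max\{x_k,x\}}\le\frac{50L(u_k)}{c\,w(x)},\qquad L(u_k)^n\le e^{u_k}\frac{M_n}{n!},\qquad p_k\le\frac{25\,\ell_1e^{u_k}}{c\,w(1)} .\]
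As $\sum_ke^{-u_k}<\infty$, there is $A'$, independent of $N$, $n$ and $x$, such that
\begin{equation}\label{eq:gN}
|g_N^{(n)}(x)|\le A'\Big(\frac{50}c\Big)^n\frac{M_n}{w(x)^n}.
\end{equation}

On $(0,1]$ the functions $g_N$ decrease to a limit $g$ with $0\le g\le1$ and $g(x_0)\ge1/4$. By the Arzel\`a--Ascoli theorem, $g\in C^\infty(0,1]$ and $g$ satisfies \eqref{eq:gN}. In particular, $g^{(n)}(x)=O(x^{-n})$ for each $n$.

It remains to examine the origin. Since $g\le\phi_k=O(x^{p_kq_k})$ for every $k$, the function $g$ decays faster than any power of $x$. The same follows for every derivative, by induction, from the inequality
\[|g^{(n+1)}(x)|\le\frac{|g^{(n)}(x)|+|g^{(n)}(x-h)|}{h}+h\max_{[x-h,x]}|g^{(n+2)}|\]
with $h=x^s/2$ and $s$ arbitrarily large. Thus $g$ extends to a non-zero element of $C^M_w$ that is flat at $0$.
\end{proof}

\section{Theorem \ref{thm:2} and Corollary \ref{cor}}
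We begin with a simple source of chains, which is also needed for Theorem~\ref{thm:3}.

\begin{lemma}\label{lem:sparse}
If $\ell$ is almost increasing and $\liminf_{x\to0}\rho(x)/L(\log\frac1x)<\infty$, then $C^M_w$ is not quasianalytic.
\end{lemma}
\begin{proof}
Choose $c>0$ and numbers $u_k$ with $u_0\ge2$, $u_{k+1}\ge2u_k$ and $c\rho(e^{-u_k})\le L(u_k)$. Since $u_{k+1}/u_k\le u_{k+1}/2\le u_{k+1}-u_k$, the pairs $(e^{-u_k},u_k)$ form a chain. Apply Theorem~\ref{thm:1}.
\end{proof}

For the rest of this section we assume \eqref{eq:reg}. Then $\ell(u^2)\le C\ell(u)$ for $u\geq1$, and so $\ell(2u)\le C\ell(u)$ with a possibly larger $C$. Hence there is $p>0$ such that
\begin{equation}\label{eq:doubling}
\ell(u)\le C(u/n)^p\ell_n,\qquad1\le n\le u .
\end{equation}
It follows that $e^{u/n}\ell_n$ is bounded below by a constant multiple of $\ell(u)$ for $n\le u$. For $n>u$ the same is true by monotonicity. On the other hand, the choice $n=\lceil u\rceil$ gives $L(u)\le e\ell(u)$. We may therefore replace $L(u)$ by $\ell(u)$ in Definition~\ref{def:chain} and Lemma~\ref{lem:sparse}, and we do so. Put
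\[\Sigma(u)=\sum_{n\le u}\frac1{n\ell_n},\qquad\sigma(x)=1+\int_x^1\frac{dy}{w(y)},\qquad T_\varepsilon(x)=\sum_{n:\ \ell_n\le\varepsilon\rho(x)}\frac1{n\ell_n}.\]
Condition (ii) says that $T_\varepsilon/\sigma$ is unbounded for every $\varepsilon$. Since $n\ell_n/e\le M_n^{1/n}\le n\ell_n$, condition \eqref{eq:dc} is equivalent to $\Sigma(\infty)=\infty$.

\begin{lemma}\label{lem:iifails}
If $\Sigma(\infty)=\infty$ and {\rm(ii)} fails, then there is a chain.
\end{lemma}
\begin{proof}
Let $T_\varepsilon\le C_1\sigma$ on $(0,1]$. For $0<c\le\min\{\varepsilon,1/(8C_1)\}$, define
\[u_k=2^k,\qquad x_0=1,\qquad\theta_k=\frac{c\rho(x_k)}{\ell(2^k)},\qquad x_{k+1}=x_ke^{-2\theta_k}.\]
We only have to show that $\theta_k\le1$ for all $k$ if $c$ is small. As $\rho$ is non-increasing,
\[\sigma(x_k)\le1+\sum_{j<k}\frac{2\theta_j}{\rho(x_j)}=1+2c\sum_{j<k}\frac1{\ell(2^j)}\le1+4c\,\Sigma(2^k).\]
Suppose that $k$ is the first index with $\theta_k>1$. Then $\ell(2^k)<\varepsilon\rho(x_k)$, and so
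\[\Sigma(2^k)\le T_\varepsilon(x_k)\le C_1+\tfrac12\Sigma(2^k).\]
Hence $\Sigma(2^k)\le2C_1$, which forces $k\le k_0$ for some $k_0$ independent of $c$. By the minimality of $k$ we have $x_k\ge e^{-2k_0}$. Thus $\theta_k\le c\rho(e^{-2k_0})/\ell_1$, which is a contradiction for small $c$.
\end{proof}

\begin{lemma}\label{lem:iiholds}
If {\rm(i)} holds and there is a chain, then {\rm(ii)} fails.
\end{lemma}
\begin{proof}
Put $t_k=\log(1/x_k)$ and $\Delta_k=t_{k+1}-t_k$. We first claim that $u_k\ge t_k^2$ for large $k$. This is clear if $t_k$ is bounded. If $t_k\to\infty$, then the inequality $u_k<t_k^2$ implies $c\rho(x_k)\le\ell(u_k)\le C\ell(t_k)$, which contradicts (i) for large $k$.

By \eqref{eq:qc} and \eqref{eq:doubling}, $1/\theta_k\le Cu_k^p$. For large $k$, \eqref{eq:chain} now gives
\[u_{k+1}\le u_kt_{k+1}/\theta_k\le Cu_k^{p+1}u_{k+1}^{1/2},\]
so $u_{k+1}$ is at most a fixed power of $u_k$. By \eqref{eq:reg}, the ratios $\ell(u_{k+1})/\ell(u_k)$ are bounded. Since $c\rho(x_{k+1})\le\ell(u_{k+1})$, there is $C_2\ge1/c$ such that
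\begin{equation}\label{eq:thetaprime}
\theta_k':=\frac{\rho(x_{k+1})}{C_2\,\ell(u_k)}\le1,\qquad k\ge0 .
\end{equation}
By \eqref{eq:qc}, $\theta_k'\le\theta_ke^{\Delta_k}$. Therefore
\[\log\frac{u_{k+1}}{u_k}\le\log\frac{\Delta_k}{\theta_k}\le\log\frac{\Delta_k}{\theta_k'}+\Delta_k\le\frac{2\Delta_k}{\theta_k'} .\]
Using $u_{k+1}\ge2u_k$, we obtain
\[\Sigma(u_{k+1})-\Sigma(u_k)\le\frac{3\log(u_{k+1}/u_k)}{\ell(u_k)}\le\frac{6C_2\Delta_k}{\rho(x_{k+1})}\le6C_2\int_{x_{k+1}}^{x_k}\frac{dy}{w(y)},\]
and hence
\begin{equation}\label{eq:sum}
\Sigma(u_k)\le\Sigma(u_0)+6C_2\int_{x_k}^{x_0}\frac{dy}{w(y)} .
\end{equation}

If $x_k$ does not tend to zero, then $\Sigma(\infty)<\infty$ and (ii) fails. Otherwise, put $\varepsilon=1/(2C_2)$. Given $x\in(0,1]$, let $k$ be the least index with $x_{k+1}<x$. By \eqref{eq:thetaprime}, $\varepsilon\rho(x)<\ell(u_k)$, so $T_\varepsilon(x)\le\Sigma(u_k)$. Either $k=0$ or $x\le x_k$. In both cases \eqref{eq:sum} gives $T_\varepsilon(x)\le\Sigma(u_0)+6C_2\sigma(x)$, and (ii) fails again.
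\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If (i) and (ii) hold, there is no chain by Lemma~\ref{lem:iiholds}, so $C^M_w$ is quasianalytic by Theorem~\ref{thm:1}. Conversely, let $C^M_w$ be quasianalytic. Then (i) holds by Lemma~\ref{lem:sparse}. Moreover, $\Sigma(\infty)=\infty$ because $C^M\subset C^M_w$, and so (ii) follows from Lemma~\ref{lem:iifails} and Theorem~\ref{thm:1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The quantity $\Sigma(1/x)$ is comparable to $1+\int_x^1dy/(y\,\ell(1/y))$, and it tends to infinity as $x\to0$.

Suppose that $\rho(x)/\ell(1/x)\to\infty$. Then (i) holds and $\sigma(x)=o(\Sigma(1/x))$. For each $\varepsilon$ we have $T_\varepsilon(x)\ge\Sigma(1/x)$ for small $x$, so (ii) holds as well.

Suppose that $\rho(x)\le C\ell(1/x)$, and take $\varepsilon=1/(2C)$. Then $T_\varepsilon(x)\le\Sigma(1/x)=O(\sigma(x))$, so (ii) fails.
\end{proof}

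\section{Theorem \ref{thm:3}}
The following lemma is a version of \cite[Lemma 4.1]{BKS}. The difference is that Bernstein's inequality lets us work with a single derivative of $g$, so that no relation between the terms of $M$ is needed.

\begin{lemma}\label{lem:sub}
Let $k\ge2$ be an integer, let $N_n\ge n!$ for all $n$, and let $g\in C^N_{1-1/k}$. Then there is $C>0$ such that $f(x)=g(x^k)$ satisfies
\[|f^{(n)}(x)|\le C^nN_n\Big(1+\log\frac1x\Big),\qquad0<x\le1,\ n\ge1 .\]
\end{lemma}
\begin{proof}
Below, $C$ denotes various constants independent of $n$ and $x$. Let $P$ be the Taylor polynomial of $g$ at $1$ of degree $n-1$, so that
\[g(y)=P(y)-\frac1{(n-1)!}\int_y^1g^{(n)}(s)(y-s)^{n-1}\,ds .\]
On $[\frac12,1]$ the remainder is at most $C^nN_n/n!$. Since $g$ is bounded and $N_n\ge n!$, a bound of the same form holds for $P$ on $[\frac12,1]$, and then, by \eqref{eq:bern}, on the disc $|z|\le2^k$. By Cauchy's estimate, the $n$-th derivative of $P(x^k)$ is at most $C^nN_n$ on $[0,1]$.

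Substitute $y=x^k$ and differentiate $n$ times. The derivatives in $x$ of $(x^k-s)^{n-1}$ of order less than $n-1$ vanish at $s=x^k$, so
\[f^{(n)}(x)=\frac{d^n}{dx^n}P(x^k)+(kx^{k-1})^ng^{(n)}(x^k)-\frac1{(n-1)!}\int_{x^k}^1g^{(n)}(s)\,\frac{\partial^n}{\partial x^n}(x^k-s)^{n-1}\,ds .\]
By assumption, $|g^{(n)}(s)|\le C^nN_ns^{n/k-n}$. Hence the second term is at most $C^nN_n$. For $s\ge x^k$, Cauchy's estimate on the circle $|z-x|=s^{1/k}$ gives
\[\Big|\frac{\partial^n}{\partial x^n}(x^k-s)^{n-1}\Big|\le n!\,(2^k+1)^{n-1}s^{n-1-n/k}.\]
So the third term is at most $C^nN_n\int_{x^k}^1ds/s=kC^nN_n\log\frac1x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
(a)$\Rightarrow$(b). Let $M$ satisfy \eqref{eq:dc}, and put $N_n=\max\{M_n,n!\}$. Then $N$ also satisfies \eqref{eq:dc}. This is clear if $N_n=M_n$ for all large $n$. Otherwise the non-increasing sequence $b_n=(\inf_{j\ge n}N_j^{1/j})^{-1}$ satisfies $nb_n\ge1$ infinitely often, and so its sum diverges.

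Choose an integer $k\ge2$ with $1-1/k\ge a$, so that $C^M_w\subset C^N_{1-1/k}$. Let $g\in C^M_w$ be flat at $0$. As in \cite{BKS}, put $f(x)=g(x^k)$ and $F(x)=\int_0^xf$. Both functions are smooth on $[0,1]$ and flat at $0$. By Lemma~\ref{lem:sub},
\[|F^{(n)}(x)|=|f^{(n-1)}(x)|\le\int_0^1|f^{(n)}|\le2C^nN_n,\qquad n\ge1 .\]
Thus $F\in C^N$. The Denjoy--Carleman theorem gives $F\equiv0$, and hence $g\equiv0$.

The implication (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Suppose that (a) fails, and normalize $w(1)=1$, so that $\rho\ge1$. For every $n\geq1$ there are then arbitrarily small $y$ with $\rho(y)^n\le1/y$. We choose integers $1=n_0<n_1<\cdots$ and points $y_j$ decreasing to $0$ as follows. Given $n_j$, take $y_j<1/e$ with $\rho(y_j)^{n_j}\le1/y_j$, and with $y_j<y_{j-1}/2$ if $j\geq1$. Then take $n_{j+1}$ so large that
\[\sum_{n_j<n\le n_{j+1}}\frac1n\ge\rho(y_j).\]
Define $M_n=n!\,m_n$, where $m_0=m_1=1$ and $m_n/m_{n-1}=\rho(y_j)$ for $n_j<n\le n_{j+1}$.

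The ratios $m_n/m_{n-1}$ are non-decreasing. Hence $m$ is log-convex, $\ell$ is non-decreasing, and $\ell_n\le m_n/m_{n-1}$. It follows that $\sum1/(n\ell_n)=\infty$, so \eqref{eq:dc} holds. On the other hand, for all $n$ and $j$,
\[m_n\ge\rho(y_j)^{n-n_j}\ge y_j\,\rho(y_j)^n .\]
This means that $L(\log\frac1{y_j})\ge\rho(y_j)$. By Lemma~\ref{lem:sparse}, $C^M_w$ is not quasianalytic, so (c) fails.

The last assertion of the theorem follows from (b) and the inclusion $C^M\subset C^M_a$.
\end{proof}

\section{The multivariate case}\label{s:multi}
\subsection{Weighted classes}
\begin{definition}
The class $C^M_w([0,1]^d)$ is the set of $g\in C^\infty([0,1]^d)$ for which there are $A,B>0$ with
\[|\partial^\alpha g(x)|\le AB^{|\alpha|}\frac{M_{|\alpha|}}{w(x_1)^{\alpha_1}\cdots w(x_d)^{\alpha_d}},\qquad x\in(0,1]^d,\ \alpha\in\mathbb Z_+^d .\]
\end{definition}

\subsection{Results}
As in \cite{BKS}, the problem reduces to one variable by restriction to segments.

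\begin{theorem}\label{thm:4}
For every positive sequence $M$ and every weight $w$, the class $C^M_w([0,1]^d)$ is quasianalytic if and only if $C^M_w$ is. In particular, Theorems~\ref{thm:1}--\ref{thm:3} and Corollary~\ref{cor} hold on $[0,1]^d$.
\end{theorem}
\begin{proof}
A function in $C^M_w$, regarded as a function of $x_1$, belongs to $C^M_w([0,1]^d)$. This proves one implication. For the other, let $C^M_w$ be quasianalytic and let $g\in C^M_w([0,1]^d)$ be flat at a point $b$. Given $y\in(0,1]^d$, put $\eta=\min_iy_i$ and $h(s)=g((1-s)b+sy)$. Every coordinate of $(1-s)b+sy$ is at least $\eta s$, and $w(\eta s)\ge\eta w(s)$. Hence
\[|h^{(n)}(s)|\le A\Big(\frac{dB}\eta\Big)^n\frac{M_n}{w(s)^n},\qquad0<s\le1 .\]
So $h$ belongs to $C^M_w$ and is flat at $0$, and therefore $g(y)=h(1)=0$. By continuity, $g\equiv0$.
\end{proof}

\end{document}
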